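\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Hearing a union of intervals]{The spectrum of the Cauchy process determines a finite union of intervals}
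\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Kac's inverse spectral problem for the Cauchy process on finite unions of intervals. Every such set is determined by the Dirichlet eigenvalues of $(-d^2/dx^2)^{1/2}$ among all open sets of finite measure, up to translation, reflection and polar sets. No genericity assumption is made, and it is enough to know the $n$-th eigenvalue up to an error $O(n^{-\infty})$. The set is recovered from the logarithmic terms in the expansion of a perturbation determinant, which we compute by Wiener--Hopf factorisation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article concerns Kac's question~\cite{kac}, whether a set is determined by its Dirichlet eigenvalues, for the square root of the one-dimensional Laplace operator. Let $X_t$ be the Cauchy process, with transition density $p_t(x) = t / (\pi (t^2 + x^2))$ and L\'evy density $\nu(x) = 1/(\pi x^2)$. For a nonempty open set $D \subseteq \R$ of finite measure, let $-\A_D$ be the generator of $X_t$ killed on leaving $D$. Equivalently, $\A_D$ is the operator on $L^2(D)$ associated with the closure of the form
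\[
 \E(u,u) = \frac12 \iint_{\R^2} (u(x) - u(y))^2 \nu(x-y) \, dx \, dy , \qquad u \in C_c^\infty(D) .
\]
Its eigenvalues, repeated according to multiplicity, are denoted by $\lambda_1(D) \le \lambda_2(D) \le \ldots$ They do not change when a polar set (a set of zero logarithmic capacity) is removed from $D$.

For the Laplace operator the answer to Kac's question is negative. In the plane this is the theorem of Gordon, Webb and Wolpert~\cite{gww}. On the line it is trivial, since the components of $D$ can be moved independently. Neither argument applies to a nonlocal operator, for which all parts of $D$ interact. Guo and Ming~\cite{gm} considered the isospectral problem for the fractional Laplacian, and found numerically that it separates a classical pair of isospectral drums. On the rigorous side, the spectrum of a killed stable process determines the volume~\cite{bg} and, for Lipschitz domains, the surface area~\cite{bk08,bks}. On the line, the eigenvalue asymptotics of~\cite{kkms} yield the lengths of the components (see Lemma~\ref{lem:lengths}). These invariants carry no information on the position of the components, and we know of no earlier result that recovers it.

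By~\cite{bk04}, the numbers $\lambda_n(D)$ are also the eigenvalues of the mixed Steklov problem
\begin{equation}
\label{eq:steklov}
 \Delta u = 0 \text{ in } \R \times (0,\infty), \qquad -\partial_y u = \lambda u \text{ on } D \times \{0\}, \qquad u = 0 \text{ on } D^c \times \{0\} .
\end{equation}
For the Steklov problem on a smooth surface, the spectrum modulo $O(n^{-\infty})$ determines the lengths of the boundary components and nothing else~\cite{gpps}. For curvilinear polygons, Steklov asymptotics determine the ordered side lengths under a genericity assumption, which cannot be dropped~\cite{klpps}. We show that for~\eqref{eq:steklov} the high eigenvalues determine the entire configuration, with no exceptions.

Points are polar, so intervals with a common endpoint can be merged. Thus the following convention involves no loss of generality.

\begin{assumption}
\label{asmp}
The set $K$ is the union of $N \ge 1$ bounded intervals $I_j = (a_j, b_j)$ with pairwise disjoint closures. We write $\ell_j = b_j - a_j$ and $d_{ij} = b_i - a_j$. Note that $d_{ij} \ne 0$.
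\end{assumption}

Apart from standard facts, we use the following two results.

\begin{theorem}[\cite{kkms}]
\label{th:kkms}
For $n \ge 1$ we have $|\lambda_n((-1,1)) - (n\pi/2 - \pi/8)| \le 1/n$. By scaling, $\lambda_n(I) = (n - 1/4)\pi/\ell + O(1/n)$ for an interval $I$ of length $\ell$.\qed
\end{theorem}

\begin{theorem}[Lemma~3.8 in~\cite{k11}, see also Section~2.1 in~\cite{kmr}, applied to $1 + \sqrt{\xi}$]
\label{th:wh}
The function
\begin{equation}
\label{eq:phi}
 \ph(s) = \exp\biggl( \frac1\pi \int_0^\infty \frac{\log(1 + s\zeta)}{1 + \zeta^2} \, d\zeta \biggr) , \qquad s > 0 ,
\end{equation}
is a complete Bernstein function. In particular, it extends to a holomorphic function without zeros in $\C \setminus (-\infty, 0]$. Furthermore, $\ph(\ii\xi) \ph(-\ii\xi) = |\ph(\ii \xi)|^2 = 1 + |\xi|$ for real $\xi \ne 0$.\qed
\end{theorem}

Our main result is the following.

\begin{theorem}
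\label{th:main}
Let $K$ be a finite union of bounded open intervals, and let $D \subseteq \R$ be an open set of finite measure. Suppose that $\lambda_n(D) = \lambda_n(K)$ for all $n$ or, more generally, that
\begin{equation}
\label{eq:close}
 \lambda_n(D) - \lambda_n(K) = O(n^{-k}) \quad \text{as $n \to \infty$, for every $k$.}
\end{equation}
Then, for some $c \in \R$, the set $D$ coincides with $c + K$ or with $c - K$ up to a polar set.
\end{theorem}

The proof rests on an asymptotic expansion. Let $\lambda_1^0 \le \lambda_2^0 \le \ldots$ be the eigenvalues of the separate intervals $I_1, \ldots, I_N$, merged into one sequence. For small $h > 0$, put
\begin{equation}
\label{eq:det}
 \D_K(h) = \sum_{n=1}^\infty \log \frac{1 + h \lambda_n(K)}{1 + h \lambda_n^0} \, , \qquad \eps(h) = \frac{h}{\pi} \log \frac1h \, .
\end{equation}

\begin{theorem}
\label{th:exp}
The series in~\eqref{eq:det} converges absolutely, and there is a complete asymptotic expansion
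\begin{equation}
\label{eq:exp}
 \D_K(h) \sim \sum_{m \ge 2} \sum_{k \ge 0} c_{m,k} \, h^m \eps(h)^k , \qquad h \to 0^+ .
\end{equation}
The series $\sum_k c_{2,k} \eps^k$ and $\sum_k c_{3,k} \eps^k$ are the Taylor series at $\eps = 0$ of
\begin{align}
\label{eq:phi2}
 \Phi_2(\eps) & = C_0 - \frac{1}{6\pi^2} \sum_{i \ne j} \frac{1}{(d_{ij} - 2\eps)^2} \, , \\
\label{eq:phi3}
\begin{split}
 \Phi_3(\eps) & = -\frac{1}{3\pi^3} \sideset{}{'}\sum_{i,j,l} \biggl( \frac{1}{(d_{il} - 2\eps)^3} + \frac{1}{(d_{lj} - 2\eps)^3} \biggr) \log|d_{ij} - 2\eps| \\
 & \qquad + \sum_{i,j} C_{ij} \log|d_{ij} - 2\eps| + r(\eps) .
\end{split}
\end{align}
Here the prime means that the terms with $i = j = l$ are omitted. The constants $C_0$, $C_{ij}$ and the rational function $r$ depend on $K$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(a)] The first moment of $\nu$ diverges logarithmically. As a result, the resolvent $(1 + h\A_K)^{-1}$ behaves as if every endpoint had been moved inwards by $\eps(h)$. Since $h$ and $\eps(h)$ act as independent variables in an asymptotic expansion, the spectrum of one set $K$ yields invariants of the whole family of shrunken sets. The singularities of these invariants in $\eps$ reveal the distances $d_{ij}$. A term of order $t \log(1/t)$ of the same origin appears in the heat content of an interval~\cite{av}.
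\item[(b)] The function $\Phi_2$ and the lengths do not suffice to determine $K$; see Section~\ref{sec:examples}.
\item[(c)] The argument uses these logarithms in an essential way. We make no claim about stable processes of other indices, about higher dimensions, or about two sets which both have infinitely many components.\qed
\end{enumerate}
\end{remark}

The article is organised as follows. Section~\ref{sec:pre} collects facts on the heat trace, on the function $\ph$ and on asymptotic expansions. In Section~\ref{sec:res} we expand the resolvent of one interval. Theorem~\ref{th:exp} is proved in Section~\ref{sec:det}. Theorem~\ref{th:main} is proved for finite unions of intervals in Section~\ref{sec:finite}, and for general $D$ in Section~\ref{sec:general}. Two examples are given in Section~\ref{sec:examples}.

\section{Preliminaries}
\label{sec:pre}

We write $H^r = H^r(\R)$ for Sobolev spaces, and $\hat f(\xi) = \int e^{-\ii\xi x} f(x) dx$. Symbols of Fourier multipliers are written as functions of $s = \ii\xi$. For example, the translation $T_\eps f(x) = f(x - \eps)$ has symbol $e^{-\eps s}$. All operators below preserve real functions. Logarithms are principal, and $\gamma$ is Euler's constant.

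\subsection{The heat trace}

Let $\mathbf{P}^t_{x,x}$ be the law of the Cauchy bridge from $x$ to $x$ in time $t$, and let $\M_t = p_t(0) \int_\R \mathbf{P}^t_{x,x} \, dx$. The Hilbert--Schmidt norm of $\exp(-t\A_D/2)$ and the Markov property at time $t/2$ give the usual formula
\[
 Z_D(t) := \sum_n e^{-t\lambda_n(D)} = \M_t(X_s \in D \text{ for all } s \le t) .
\]
Since $p_t(0) = 1/(\pi t)$, it follows that
\begin{equation}
\label{eq:defect}
 \Delta_D(t) := \frac{|D|}{\pi t} - Z_D(t) = \M_t(X_0 \in D, \; X_s \notin D \text{ for some } s \le t) .
\end{equation}
By scaling and dominated convergence, $\pi t Z_D(t) \to |D|$ as $t \to 0^+$.

\subsection{Asymptotic expansions}

Unless it is the argument of a function, $\eps$ stands for $\eps(h)$. A family $F(h)$ in a Banach space is called \emph{expandable} if there are $F_{m,k}$, $m, k \ge 0$, such that for every $M$,
\[
 F(h) = \sum_{m + k \le M} F_{m,k} h^m \eps^k + O(h^{M + 1/2}) , \qquad h \to 0^+ .
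\]
This is the meaning of~\eqref{eq:exp}. The coefficients are unique, because $h^m \eps^k = \pi^{-k} h^{m+k} \log^k(1/h)$. Continuous multilinear maps of expandable families are expandable, and their expansions multiply as formal power series in $h$ and $\eps$.

We say that a family of operators is \emph{expandable from $H^\infty$ to $L^2$}, or \emph{to $H^{-\infty}$}, if for every $M$ the above formula holds in the norm of operators $H^r \to L^2$, or $H^r \to H^{-r}$, for some $r = r(M)$. Finally, we write
\[
 F(h) \approx F_0(\eps) + h F_1(\eps)
\]
if $F(h)$ is expandable, and $\sum_k F_{0,k} \eps^k$ and $\sum_k F_{1,k} \eps^k$ are the Taylor series of $F_0$ and $F_1$ at zero. Thus $\approx$ retains all powers of $\eps$, and discards the multiples of $h^2$.

\subsection{The Wiener--Hopf factor}

Differentiation of~\eqref{eq:phi} and partial fractions give
\[
 \frac{\ph'(s)}{\ph(s)} = \frac{s/2 - \pi^{-1} \log s}{1 + s^2} \, ,
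\]
a formula that goes back to Darling~\cite{darling}. It has two consequences. First, $|\ph(s)|$ is comparable with $(1 + |s|)^{1/2}$ for $|\arg s| \le 3\pi/4$. Second, by integration from $0$,
\begin{equation}
\label{eq:logphi}
 -\log \ph(s) = \eta(s) + s^2 q_1(s) + s^3 q_2(s) \log s , \qquad \eta(s) = \frac{s (\log s - 1)}{\pi} \, ,
\end{equation}
for $|s| < 1$, where $q_1$ and $q_2$ are holomorphic in the unit disc.

Let $P$, $S$ and $\N$ be the multipliers with symbols
\[
 \frac{1}{\ph(hs)} \, , \qquad \frac{\ph(hs)}{\ph(-hs)} \, , \qquad \eta(s) ,
\]
respectively. Then $S$ is unitary, $SP = P^*$, and $P P^*$ has symbol $1/(1 + h|\xi|)$.

We need a description of $\N$ in terms of its kernel. Put $\kappa_\delta = (\log(1/\delta) - \gamma)/\pi$. For every $\delta > 0$,
\[
 \eta(s) = \int_\delta^\infty (e^{-sr} - 1) \nu(r) dr + \kappa_\delta s + \int_0^\delta (e^{-sr} - 1 + sr) \nu(r) dr .
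\]
Indeed, the right-hand side does not depend on $\delta$, and its limit as $\delta \to 0^+$ is found from the expansion of the exponential integral. The last term is at most $\delta |s|^2$ in modulus for imaginary $s$. Hence, for $f \in H^2$,
\begin{equation}
\label{eq:N}
 \N f(x) = \lim_{\delta \to 0^+} \biggl( \int_\delta^\infty f(x - r) \nu(r) dr - \frac{f(x)}{\pi\delta} + \kappa_\delta f'(x) \biggr) \quad \text{in $L^2(\R)$.}
\end{equation}
In particular, away from zero the convolution kernel of $\N$ is $\nu \ind_{(0,\infty)}$.

Denote by $\Theta_c$ the operator of multiplication by $\ind_{(c,\infty)}$.

\begin{lemma}
\label{lem:symbols}
\begin{enumerate}
\item[(a)] The operators $P$ and $P^*$ are expandable from $H^\infty$ to $L^2$, and
\[
 P \approx T_\eps (1 + h\N) , \qquad P^* \approx T_{-\eps} (1 + h\N^*) .
\]
\item[(b)] Let $a < b$ and $C = (1 - \Theta_a) S \Theta_b$. Then $C$ is expandable in the operator norm on $L^2(\R)$, and $C \approx h C_1(\eps)$, where $C_1(\eps)$ has kernel $\nu(y - x - 2\eps) \ind_{x < a} \ind_{y > b}$. In particular, $\|C\| = O(h)$.
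\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(s)$ be $1/\ph(s)$ or $\ph(s)/\ph(-s)$. It is bounded and holomorphic in the double sector $|\re s| < |\im s|$. By~\eqref{eq:logphi}, near zero it is a convergent power series in the three quantities $s$, $s \log s$ and $s \log(-s)$. Let $F_M$ be the part of this series of total degree at most $M$. Then $|F(s) - F_M(s)| \le c |s|^{M + 1/2}$ in the whole double sector. By Cauchy's estimates,
\begin{equation}
\label{eq:rem}
 \bigl| \partial_\xi^j (F - F_M)(\ii h \xi) \bigr| \le c_j h^{M + 1/2} |\xi|^{M + 1/2 - j} , \qquad \xi \ne 0, \; j \ge 0 .
\end{equation}
Since $hs \log(\pm hs) = h s \log(\pm s) - \pi \eps s$, the function $F_M(hs)$ is a polynomial of degree at most $M$ in $h$ and $\eps$. Its constant term is $1$. Every other coefficient $q$ satisfies
\begin{equation}
\label{eq:class}
 |\partial_\xi^j q| \le c_j \bigl( |\xi|^{1/2} + |\xi|^{M+1} \bigr) |\xi|^{-j} , \qquad \xi \ne 0, \; j \ge 0 .
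\end{equation}
This proves that $P$ and $P^*$ are expandable, with $r(M) = M + 1$. By~\eqref{eq:logphi},
\[
 -\log \ph(hs) = -\eps s + h \eta(s) + h^2 \bigl( s^2 q_1(hs) + s^3 q_2(hs) (h \log s - \pi\eps) \bigr) .
\]
Therefore, modulo multiples of $h^2$, the formal symbol of $P$ is $e^{-\eps s} (1 + h\eta(s))$. This gives~(a). In the same way, the formal symbol of $S$ is
\begin{equation}
\label{eq:Sformal}
 e^{2\eps s} \bigl( 1 + h\eta(-s) - h\eta(s) \bigr) \quad \text{modulo multiples of $h^2$.}
\end{equation}

The operator $C$ depends only on the convolution kernel of $S$ on $(-\infty, a - b]$. By a dyadic decomposition in $\xi$ and integration by parts, a symbol satisfying~\eqref{eq:class} has a kernel which is $O(|x|^{-3/2})$ for $|x| \ge b - a$, with a constant depending on finitely many $c_j$. The corresponding kernel on $\{x < a, \, y > b\}$ is square integrable. We apply this to the coefficients $q$ and, using~\eqref{eq:rem}, to $h^{-M-1/2} (F - F_M)(hs)$. It follows that $C$ is expandable in the Hilbert--Schmidt norm.

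In~\eqref{eq:Sformal}, the terms free of $h$ are differential operators, and they do not contribute to $C$. The kernel of $\N^* - \N$ equals $\nu$ on $(-\infty, 0)$. So the terms linear in $h$ give the Taylor series of $\nu(x - y + 2\eps)$, as claimed.
\end{proof}

\section{The resolvent of an interval}
\label{sec:res}

Let $I = (a,b)$, $\ell = b - a$ and $I^\eps = (a + \eps, b - \eps)$. We regard $G_I = (1 + h\A_I)^{-1}$ as an operator on $L^2(\R)$ with $G_I = \ind_I G_I \ind_I$. Formulae of the following type are well known in finite prediction theory~\cite{ik,seghier}. We include the short proof.

\begin{lemma}
\label{lem:formula}
Let $C$ be as in Lemma~\ref{lem:symbols}, and let $R = \Theta_b P - C^* P^*$. For small $h$,
\begin{equation}
\label{eq:formula}
 G_I = P \Theta_a P^* - R^* (1 - C^* C)^{-1} R .
\end{equation}
\end{lemma}

\begin{proof}
The form domain of $\A_I$ is the space $V$ of functions in $H^{1/2}$ that vanish almost everywhere outside $I$. The operator $P$ maps $L^2(\R)$ isometrically onto $H^{1/2}$ equipped with the squared norm $\|u\|^2 + h\E(u,u)$. The weak form of the equation $(1 + h\A_I) u = f$, with $u = Pw$, therefore reads $\langle w, w' \rangle = \langle P^* f, w' \rangle$ for all $w' \in W = P^{-1} V$. Hence $G_I = P \Pi P^*$, where $\Pi$ is the orthogonal projection onto $W$.

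The function $1/\ph$ is bounded in the right half-plane, and $\ph$ has polynomial growth there. By the Paley--Wiener theorem, $P$ maps $L^2(b,\infty)$ into itself, and the image contains $C_c^\infty(b,\infty)$. Similarly, $P^*$ maps $L^2(-\infty,a)$ onto a dense subspace of itself.

Now $w \in W$ if and only if $w$ is orthogonal to $P^* L^2(-\infty, a)$ and to $P^* L^2(b,\infty) = S P L^2(b,\infty)$. By density, $W$ is the orthogonal complement in $L^2(a,\infty)$ of the range of $B = \Theta_a S \Theta_b$. Since $B^* B = \Theta_b - C^* C$ and $\|C\| < 1$, we obtain
\[
 \Pi = \Theta_a - B (1 - C^* C)^{-1} B^* .
\]
It remains to observe that $B^* P^* = \Theta_b S^* P^* - C^* P^* = R$.
\end{proof}

For a real smooth function $f$ on $[a,b]$, define the quadratic form $Q_I$ by
\begin{equation}
\label{eq:Q}
\begin{split}
 \pi Q_I(f) & = -\frac12 \iint_{I \times I} \biggl( \frac{f(x) - f(y)}{x - y} \biggr)^2 dx \, dy - (\log \ell + 1 + \gamma) \bigl( f(a)^2 + f(b)^2 \bigr) \\
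 & \qquad - \int_I \biggl( \frac{f(x)^2 - f(a)^2}{x - a} + \frac{f(x)^2 - f(b)^2}{b - x} \biggr) dx .
\end{split}
\end{equation}
The corresponding symmetric operator is also denoted by $Q_I$.

\begin{proposition}
\label{prop:res}
The operator $G_I$ is expandable from $H^\infty$ to $H^{-\infty}$, and
\[
 G_I \approx \ind_{I^\eps} + h \, Q_{I^\eps} .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:symbols} and the Neumann series, $(1 - C^* C)^{-1}$ is expandable on $L^2(\R)$, and $(1 - C^* C)^{-1} \approx 1$. Furthermore,
\[
 \Theta_a P^* \approx \Theta_a T_{-\eps} (1 + h\N^*) , \qquad R \approx \Theta_b T_\eps (1 + h\N) - h \, C_1(\eps)^* T_{-\eps} .
\]
Thus $G_I$ is expandable by~\eqref{eq:formula}. We insert these expressions in $\langle G_I f, f \rangle$ and shift the variables of integration by $\pm\eps$. This gives $\langle G_I f, f \rangle \approx \int_{I^\eps} f^2 + h \tilde Q_{I^\eps}(f)$, where
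\[
 \tilde Q_I(f) = 2 \int_a^\infty f \, \N^* f - 2 \int_b^\infty f \, \N f + 2 \int_{-\infty}^a \int_b^\infty f(x) f(y) \nu(y - x) \, dy \, dx .
\]

To show that $\tilde Q_I = Q_I$, we use~\eqref{eq:N} and its adjoint. The three double integrals which arise have the same integrand. Their domains, counted with signs, are $\{a < x < y\}$, $\{x < y, \, y > b\}$ and $\{x < a, \, y > b\}$, and these add up to $\{a < x < y < b\}$. Hence $\tilde Q_I(f)$ is the limit as $\delta \to 0^+$ of
\[
 2 \iint_{\substack{a < x < y < b \\ y - x > \delta}} f(x) f(y) \nu(y - x) \, dx \, dy - \frac{2}{\pi\delta} \int_I f^2 + \kappa_\delta \bigl( f(a)^2 + f(b)^2 \bigr) .
\]
Write $2 f(x) f(y) = f(x)^2 + f(y)^2 - (f(x) - f(y))^2$. The last square gives the double integral in~\eqref{eq:Q}. The other two squares, together with $-2(\pi\delta)^{-1} \int_I f^2$, give
\[
 -\frac1\pi \int_I f(x)^2 \biggl( \frac{1}{\max(\delta, x - a)} + \frac{1}{\max(\delta, b - x)} \biggr) dx .
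\]
Since $\int_I dx / \max(\delta, x - a) = 1 + \log(\ell/\delta)$, the terms with $\log \delta$ cancel, and~\eqref{eq:Q} follows.
\end{proof}

\section{The perturbation determinant}
\label{sec:det}

In this section $K$ satisfies Assumption~\ref{asmp}. Let $\A^0 = \bigoplus_j \A_{I_j}$ and $G = (1 + h\A^0)^{-1} = \bigoplus_j G_{I_j}$. By the definition of $\E$,
\[
 \A_K = \A^0 - J ,
\]
where $J$ has kernel $\nu(x - y)$ when $x$ and $y$ lie in different components of $K$, and zero otherwise. Choose $\chi_j \in C_c^\infty(\R)$ with disjoint supports, equal to $1$ near $\overline{I_j}$. For $i \ne j$, let $J_{ij}$ have kernel $\chi_i(x) \nu(x - y) \chi_j(y)$. Then $J = \sum_{i \ne j} \ind_{I_i} J_{ij} \ind_{I_j}$. Each $J_{ij}$ has a smooth compactly supported kernel, so it is of trace class from $H^{-r}$ to $H^r$ for every $r$.

\begin{lemma}
\label{lem:det}
We have $\sum_n |\lambda_n(K) - \lambda_n^0| < \infty$ and, for small $h$,
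\begin{equation}
\label{eq:series}
 \D_K(h) = \log \det(1 - hGJ) = -\sum_{m=2}^\infty \frac{h^m}{m} \tr (GJ)^m .
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be self-adjoint and bounded below, with compact resolvent, and let $B \ge 0$ be of trace class. By the variational principle for eigenvalues and for their partial sums, the numbers $\lambda_n(H + B) - \lambda_n(H)$ are nonnegative, and their sum is at most $\tr B$. By splitting into positive and negative parts, we obtain
\begin{equation}
\label{eq:lidskii}
 \sum_n |\lambda_n(H + B) - \lambda_n(H)| \le \|B\|_1
\end{equation}
for every self-adjoint $B$ of trace class. This proves the first claim.

The first equality in~\eqref{eq:series} is clear when $J$ is replaced by its compression to the span of finitely many eigenfunctions of $\A^0$. These compressions converge to $J$ in the trace norm, and both sides are continuous in this norm by~\eqref{eq:lidskii}. Finally, $\|G\| \le 1$, and $\tr GJ = 0$ because the diagonal blocks of $GJ$ vanish.
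\end{proof}

Define
\begin{align*}
 E_2(K) & = -\frac12 \sum_{i \ne j} \int_{I_i} \int_{I_j} \nu(x - y)^2 \, dy \, dx , \\
 E_3(K) & = -\sum_{i \ne j} \int_{I_j} Q_{I_i}(\nu(\cdot - w)) \, dw \\
 & \qquad - \frac13 \sum_{i,j,l \text{ distinct}} \int_{I_i} \int_{I_j} \int_{I_l} \nu(x - y) \nu(y - w) \nu(w - x) \, dw \, dy \, dx ,
\end{align*}
and let $K^\eps = \bigcup_j I_j^\eps$.

\begin{proposition}
\label{prop:det}
The expansion~\eqref{eq:exp} holds. For $m = 2, 3$, the series $\sum_k c_{m,k} \eps^k$ is the Taylor series of $\Phi_m(\eps) = E_m(K^\eps)$.
\end{proposition}

\begin{proof}
The terms with $m > M$ in~\eqref{eq:series} contribute $O(h^{M+1})$. Each $\tr (GJ)^m$ is a finite sum of traces
\[
 \tr \bigl( G_{I_{j_1}} J_{j_1 j_2} G_{I_{j_2}} J_{j_2 j_3} \cdots G_{I_{j_m}} J_{j_m j_1} \bigr) ,
\]
in which cyclically adjacent indices are different. For every $r$, such a trace is a continuous multilinear function of the operators $G_{I_j} : H^r \to H^{-r}$. By Proposition~\ref{prop:res}, it is expandable. Moreover,
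\[
 \tr (GJ)^2 \approx \sum_{i \ne j} \tr \bigl( \ind_{I_i^\eps} J_{ij} \ind_{I_j^\eps} J_{ji} \bigr) + 2h \sum_{i \ne j} \tr \bigl( Q_{I_i^\eps} J_{ij} \ind_{I_j^\eps} J_{ji} \bigr) .
\]
The part of $\tr (GJ)^3$ free of $h$ is obtained by replacing each $G_{I_j}$ with $\ind_{I_j^\eps}$. Collecting the coefficients of $h^2$ and $h^3$ in~\eqref{eq:series}, we find $E_2(K^\eps)$ and $E_3(K^\eps)$.
\end{proof}

It remains to evaluate $E_2$ and $E_3$. For an endpoint $x$, let $\sigma_x = 1$ if $x$ is a right endpoint and $\sigma_x = -1$ otherwise. We write $U \equiv V$ if $U - V$ is a rational function of the endpoints, whose denominator is a product of differences of distinct endpoints. Let
\[
 L(x_1, x_2, x_3) = \sum_{\{\alpha,\beta,\beta'\} = \{1,2,3\}} \frac{\log|x_\alpha - x_\beta|}{(x_\alpha - x_{\beta'})^3} \, ,
\]
where the sum runs over the six permutations, and a term is omitted if $x_\alpha = x_\beta$ or $x_\alpha = x_{\beta'}$. For components $I, I', I''$, put
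\[
 \Lambda(I, I', I'') = \sum_{x \in \partial I} \sum_{y \in \partial I'} \sum_{w \in \partial I''} \sigma_x \sigma_y \sigma_w L(x, y, w) .
\]
This expression is symmetric in its three arguments.

\begin{lemma}
\label{lem:integrals}
For distinct components $I, I', I''$,
\begin{align}
\label{eq:three}
 \pi^3 \int_I \int_{I'} \int_{I''} \nu(x - y) \nu(y - w) \nu(w - x) \, dw \, dy \, dx & \equiv \tfrac16 \Lambda(I, I', I'') , \\
\label{eq:two}
 \pi^3 \int_{I'} Q_I(\nu(\cdot - w)) \, dw & \equiv \tfrac16 \Lambda(I, I, I') .
\end{align}
\end{lemma}

\begin{proof}
If $p + q + r = 0$, then the numbers $1/(pq)$, $1/(qr)$, $1/(rp)$ add up to zero. Hence the sum of their cubes is three times their product. For $p = x - y$, $q = y - w$, $r = w - x$, this gives
\[
 \frac{1}{(x - y)^2 (y - w)^2 (w - x)^2} = -\frac13 \sum_{\text{cyclic}} \frac{1}{(x - y)^3 (x - w)^3} \, .
\]
The integral of the displayed term of the cyclic sum, including the factor $-1/3$, is
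\begin{align*}
 & -\frac{1}{12} \sum_{y \in \partial I'} \sum_{w \in \partial I''} \sigma_y \sigma_w \int_I \frac{dx}{(x - y)^2 (x - w)^2} \\
 & \qquad \equiv \frac16 \sum_{x \in \partial I} \sum_{y \in \partial I'} \sum_{w \in \partial I''} \sigma_x \sigma_y \sigma_w \biggl( \frac{\log|x - y|}{(y - w)^3} + \frac{\log|x - w|}{(w - y)^3} \biggr) ,
\end{align*}
since the residue of the integrand at $x = y$ is $-2(y - w)^{-3}$. The three cyclic terms produce the six terms of $L$, and~\eqref{eq:three} follows.

For~\eqref{eq:two}, let $I = (a,b)$, $f(x) = (x - w)^{-2}$, $u = 1/(a - w)$ and $v = 1/(b - w)$. The substitution $t = 1/(x - w)$ gives
\begin{align*}
 \iint_{I \times I} \biggl( \frac{f(x) - f(y)}{x - y} \biggr)^2 dx \, dy & = \int_v^u \!\! \int_v^u (t + t')^2 dt \, dt' = \tfrac43 (u^4 + v^4) - \tfrac16 (u + v)^4 , \\
 \int_I \frac{f(x)^2 - f(a)^2}{x - a} \, dx & = -u^4 \log \frac uv - \tfrac{11}{6} u^4 + u^3 v + \tfrac12 u^2 v^2 + \tfrac13 u v^3 , \\
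 \int_I \frac{f(x)^2 - f(b)^2}{b - x} \, dx & = v^4 \log \frac uv - \tfrac{11}{6} v^4 + u v^3 + \tfrac12 u^2 v^2 + \tfrac13 u^3 v .
\end{align*}
Therefore, by~\eqref{eq:Q},
\[
 \pi Q_I(f) = (u^4 - v^4) \log \frac uv + (\tfrac14 - \gamma - \log \ell)(u^4 + v^4) - u^3 v - u v^3 - \tfrac12 u^2 v^2 .
\]
On the other hand, $\Lambda(I, I, I') = \sum_{w \in \partial I'} \sigma_w Y(w)$, where
\begin{align*}
 Y(w) & = L(a,a,w) + L(b,b,w) - 2 L(a,b,w) \\
 & = 2 (u^3 - v^3 - \ell^{-3}) \log \frac uv - 2 (u^3 + v^3) \log \ell .
\end{align*}
Using $du/dw = u^2$ and $dv/dw = v^2$, we find that
\[
 \pi Q_I(f) - \tfrac16 Y'(w) = -(\tfrac{1}{12} + \gamma)(u^4 + v^4) - \tfrac23 (u^3 v + u v^3) - \tfrac12 u^2 v^2 + \frac{u - v}{3\ell^3} \, .
\]
In the partial fraction decompositions of $u^3 v$, $u v^3$ and $u^2 v^2$, the coefficients of $u$ are $\ell^{-3}$, $\ell^{-3}$ and $-2\ell^{-3}$. The total coefficient of $u$ on the right-hand side is thus $(-\frac43 + 1 + \frac13) \ell^{-3} = 0$. By symmetry, the coefficient of $v$ vanishes too. So the right-hand side has a rational primitive in $w$, with coefficients polynomial in $1/\ell$. This proves~\eqref{eq:two}.
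\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
In view of Lemma~\ref{lem:det} and Proposition~\ref{prop:det}, only~\eqref{eq:phi2} and~\eqref{eq:phi3} need to be checked. When $K$ is replaced by $K^\eps$, the difference of two endpoints of the same type does not change, while $d_{ij}$ becomes $d_{ij} - 2\eps$. Formula~\eqref{eq:phi2} therefore follows from
\[
 E_2(K) = \frac{1}{12\pi^2} \sum_{i \ne j} \sum_{x \in \partial I_i} \sum_{y \in \partial I_j} \frac{\sigma_x \sigma_y}{(x - y)^2} \, .
\]
By Lemma~\ref{lem:integrals} and the symmetry of $\Lambda$,
\[
 E_3(K) \equiv -\frac{1}{18\pi^3} \sideset{}{'}\sum_{i,j,l} \Lambda(I_i, I_j, I_l) = -\frac{1}{3\pi^3} \sum \sigma_x \sigma_y \sigma_w \, \frac{\log|x - y|}{(x - w)^3} \, .
\]
The last sum runs over triples of endpoints with $y \ne x \ne w$ which do not all belong to one component. We replace $K$ by $K^\eps$ and distinguish three cases.
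\begin{itemize}
\item If $x$ and $y$ are of the same type, the term is rational in $\eps$.
\item If they are of different types and $w$ is of the type of $x$, the term is a constant multiple of some $\log|d_{ij} - 2\eps|$.
\item Otherwise $(x,y,w)$ is $(b_i, a_j, a_l)$ or $(a_j, b_i, b_l)$. The term is then $\log|d_{ij} - 2\eps|$ divided by $(d_{il} - 2\eps)^3$ or by $(d_{lj} - 2\eps)^3$, respectively.
\end{itemize}
This gives~\eqref{eq:phi3}.
\end{proof}

\section{Finite unions of intervals}
\label{sec:finite}

In this section both $K$ and $K'$ satisfy Assumption~\ref{asmp}, and objects related to $K'$ carry a prime. The first lemma is an analogue of Theorem~1.7 in~\cite{gpps}.

\begin{lemma}
\label{lem:lengths}
If $\lambda_n(K) - \lambda_n(K') \to 0$, then $K$ and $K'$ have the same lengths of components, counted with multiplicity.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:det}, $\lambda_n(K) - \lambda_n^0 \to 0$. Hence, by Theorem~\ref{th:kkms}, for $t > 0$,
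\[
 \lim_{\lambda \to \infty} \frac{\pi}{\lambda} \sum_{\lambda_n(K) \le \lambda} e^{2 \ii t \lambda_n(K)} = \sum_{j \, : \, t/\ell_j \in \mathbf{Z}} \ell_j \, e^{-\ii \pi t / (2\ell_j)} .
\]
The left-hand side is the same for $K$ and $K'$. If $t$ were the smallest length which occurs with different multiplicities $m \ne m'$, the right-hand sides would differ by $-\ii t (m - m')$.
\end{proof}

Consider the measures
\[
 \mu_2 = \sum_{i,j} \delta_{d_{ij}} \text{ on } \R , \qquad \mu_3 = \sum_{i,j,l} \bigl( \delta_{(d_{ij}, d_{il})} + \delta_{(d_{ij}, d_{lj})} \bigr) \text{ on } \R^2 ,
\]
where all indices run from $1$ to $N$ without restriction.

\begin{lemma}
\label{lem:measures}
If~\eqref{eq:close} holds with $D = K'$, then $\mu_2 = \mu_2'$ and $\mu_3 = \mu_3'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lengths}, the sequence $\lambda_n^0$ is the same for both sets. Thus
\[
 \D_K(h) - \D_{K'}(h) = \sum_n \bigl( \log(1 + h\lambda_n(K)) - \log(1 + h\lambda_n(K')) \bigr) .
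\]
By~\eqref{eq:close} and the bound $\lambda_n = O(n)$, this series can be differentiated term by term any number of times for $h \in [0,1]$. Its asymptotic expansion therefore has no logarithms, and so $c_{m,k} = c'_{m,k}$ for all $k \ge 1$. The functions $\Phi_m$ and $\Phi_m'$, $m = 2, 3$, are analytic at zero. Consequently they differ by constants.

The poles of $\Phi_2$ and their coefficients determine $\sum_{i \ne j} \delta_{d_{ij}}$. Together with $d_{jj} = \ell_j$, this gives $\mu_2 = \mu_2'$.

Next, the function $1$ and the functions $\log|d - 2\eps|$, $d \in \R \setminus \{0\}$, are linearly independent near $\eps = 0$ over the field of rational functions. This is seen by analytic continuation around $\eps = d/2$. Hence, for each $d$, the rational function which multiplies $\log|d - 2\eps|$ in~\eqref{eq:phi3} is the same for both sets. In its partial fraction decomposition, the coefficient of $(e - 2\eps)^{-3}$ is $-1/(3\pi^3)$ times the mass of $\mu_3 - 2\sum_j \delta_{(\ell_j, \ell_j)}$ at the point $(d, e)$. Thus $\mu_3 = \mu_3'$.
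\end{proof}

The last step is a variant of the reconstruction of a compactly supported function from its triple correlation; see~\cite{jk}.

\begin{proposition}
\label{prop:finite}
If~\eqref{eq:close} holds with $D = K'$, then $K' = c + K$ or $K' = c - K$ for some $c \in \R$.
\end{proposition}

\begin{proof}
Let $f(\xi) = \sum_j e^{-\ii \xi a_j}$ and $g(\xi) = \sum_j e^{\ii \xi b_j}$, and put
\[
 U(\xi, \zeta) = g(\xi + \zeta) f(\xi) f(\zeta) , \qquad V(\xi, \zeta) = f(\xi + \zeta) g(\xi) g(\zeta) .
\]
Denote the corresponding functions for $K'$ by $\tilde f$, $\tilde g$, $\tilde U$, $\tilde V$. The characteristic functions of $\mu_2$ and $\mu_3$ are $fg$ and $U + V$. By Lemma~\ref{lem:measures}, $\tilde f \tilde g = fg$ and $\tilde U + \tilde V = U + V$. The product $UV$ is the product of the values of $fg$ at $\xi$, $\zeta$ and $\xi + \zeta$, so that $\tilde U \tilde V = UV$ as well. It follows that
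\[
 (\tilde U - U)(\tilde V - U) = 0 .
\]
Both factors are entire functions, so one of them vanishes identically. Replacing $K'$ by $-K'$ exchanges $\tilde f$ with $\tilde g$, and hence $\tilde U$ with $\tilde V$. We may therefore assume that $\tilde U = U$.

Near zero, the function $\rho = \tilde f / f = g / \tilde g$ is analytic, $\rho(0) = 1$, and $\rho(\xi) \rho(\zeta) = \rho(\xi + \zeta)$. The derivative of $\rho$ at zero is purely imaginary, so $\rho(\xi) = e^{-\ii c \xi}$ with $c \in \R$. Thus $\tilde f = e^{-\ii c \xi} f$ and $\tilde g = e^{\ii c \xi} g$. This means that the left and the right endpoints of $K'$ are those of $c + K$.
\end{proof}

\section{Arbitrary open sets}
\label{sec:general}

Recall the function $\Delta_D$ defined in~\eqref{eq:defect}.

\begin{proposition}
\label{prop:general}
Let $D$ be a nonempty open set of finite measure, and suppose that $\Delta_D(t)$ is bounded as $t \to 0^+$. Then there is a set $K' \supseteq D$ which satisfies Assumption~\ref{asmp}, such that $K' \setminus D$ is polar.
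\end{proposition}

\begin{proof}
Let $\omega(y) = |D \setminus (D - y)| = \frac12 \|\ind_D - \ind_D(\cdot + y)\|_{L^1}$. By~\eqref{eq:defect} and scaling,
\[
 \Delta_D(t) \ge \M_t(X_0 \in D, \, X_{t/2} \notin D) = \int_\R p_{1/2}(z)^2 \, \frac{\omega(tz)}{t} \, dz .
\]
By Fatou's lemma, $\liminf_{y \to 0} \omega(y)/|y| < \infty$. Hence $\ind_D$ has bounded variation, and $D$ coincides almost everywhere with a set $K'$ satisfying Assumption~\ref{asmp}. Since $D$ is open, $D \subseteq K'$.

Suppose that $K' \setminus D$ is not polar. Then it contains a compact set $F$ which carries a probability measure $\mu$ of finite logarithmic energy. Note that $|F| = 0$. Put $D_0 = K' \setminus F$. We have $D \subseteq D_0$ and $|D| = |D_0|$, so $\Delta_D \ge \Delta_{D_0}$. We will reach a contradiction by showing that $\Delta_{D_0}(t) \to \infty$.

Let $F_\delta$ be the closed $\delta$-neighbourhood of $F$, and let $D_\delta = K' \setminus F_\delta$. These sets increase to $D_0$ as $\delta \to 0^+$. By the variational principle, $\lambda_n(D_\delta)$ decreases to $\lambda_n(D_0)$, and so $\Delta_{D_\delta}(t) \to \Delta_{D_0}(t)$. Let $g_\delta$ be the density of the convolution of $\mu$ with the uniform distribution on $(-\delta, \delta)$, and define
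\[
 Y_\delta = \int_0^t g_\delta(X_s) \, ds .
\]
If $Y_\delta > 0$, then the path leaves $D_\delta$. By~\eqref{eq:defect} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:cs}
 \Delta_{D_\delta}(t) \ge \frac{\bigl( \M_t(Y_\delta ; \, X_0 \in D_\delta) \bigr)^2}{\M_t(Y_\delta^2)} \, .
\end{equation}

For the numerator, bounded convergence gives
\[
 \lim_{\delta \to 0^+} \M_t(Y_\delta ; \, X_0 \in D_\delta) = \int_0^t \int_F \int_{K'} p_s(z - x) p_{t-s}(z - x) \, dx \, \mu(dz) \, ds .
\]
The inner integral equals $1/(\pi t) - O(t^2)$, uniformly in $s$ and $z$, because $F$ is at a positive distance from the complement of $K'$. Hence the right-hand side tends to $1/\pi$ as $t \to 0^+$.

For the denominator, we use the symmetry $r \mapsto t - r$, the bound $p_{t-r} \le 2/(\pi t)$ for $r \le t/2$, and the inequality $|\hat g_\delta| \le |\hat\mu|$. We obtain
\begin{align*}
 \M_t(Y_\delta^2) & \le 4t \int_0^{t/2} \iint p_r(z - z') p_{t-r}(z - z') g_\delta(z) g_\delta(z') \, dz \, dz' \, dr \\
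 & \le \frac{8}{\pi} \int_0^{t/2} \iint p_r(z - z') \mu(dz) \mu(dz') \, dr \\
 & = \frac{4}{\pi^2} \iint \log \biggl( 1 + \frac{t^2}{4 (z - z')^2} \biggr) \mu(dz) \mu(dz') .
\end{align*}
This bound does not depend on $\delta$. It tends to zero as $t \to 0^+$, because $\mu$ has finite energy. Letting first $\delta \to 0^+$ and then $t \to 0^+$ in~\eqref{eq:cs}, we conclude that $\Delta_{D_0}(t) \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
After adding finitely many points, we may assume that $K$ satisfies Assumption~\ref{asmp}. By Theorem~\ref{th:kkms} and Lemma~\ref{lem:det}, $Z_K(t) = |K|/(\pi t) + O(1)$ as $t \to 0^+$. By~\eqref{eq:close}, $Z_D(t) - Z_K(t)$ is bounded. Since $\pi t Z_D(t) \to |D|$, it follows that $|D| = |K|$ and that $\Delta_D(t)$ is bounded.

Let $K'$ be given by Proposition~\ref{prop:general}. As $K' \setminus D$ is polar, we have $\lambda_n(K') = \lambda_n(D)$ for all $n$. Proposition~\ref{prop:finite} now shows that $K' = c + K$ or $K' = c - K$.
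\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Two intervals}

Let $K$ consist of two intervals of lengths $\ell_1$ and $\ell_2$, separated by a gap of length $g$. The spectrum of the Laplace operator does not depend on $g$. By Lemma~\ref{lem:det}, neither does the sequence $\lambda_n(K)$ modulo summable errors. On the other hand,
\[
 \Phi_2(\eps) = C_0 - \frac{1}{6\pi^2} \biggl( \frac{1}{(g + 2\eps)^2} + \frac{1}{(\ell_1 + \ell_2 + g - 2\eps)^2} \biggr) ,
\]
so the gap is read off from the negative pole of $\Phi_2$.

\subsection{Sets with the same distances}

Let $\Gamma = \{0, 1, 3\}$, and let
\[
 K_\pm = \Gamma \pm 10\Gamma + (0, \tfrac12) .
\]
Each set consists of nine intervals of length $1/2$. The sequences of distances between consecutive left endpoints are
\[
 (1, 2, 7, 1, 2, 17, 1, 2) \qquad \text{and} \qquad (1, 2, 17, 1, 2, 7, 1, 2) ,
\]
so the sets are not congruent. However, $\Gamma + 10\Gamma$ and $\Gamma - 10\Gamma$ have the same differences, counted with multiplicity. Therefore $K_+$ and $K_-$ have the same measure $\mu_2$, the same function $\Phi_2$ and the same coefficients $c_{2,k}$ for all $k$. By the proofs of Lemma~\ref{lem:measures} and Proposition~\ref{prop:finite}, they are distinguished by a coefficient $c_{3,k}$ with $k \ge 1$.

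\end{document}
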